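# Local Network Creation Games: Chain Purchases, Count Twice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the network creation game in which an agent may only buy edges to agents within distance $k$. The main theorem of Cord-Landwehr and Lenzner (MFCS'15) bounds its price of anarchy in terms of $k$, the number $n$ of agents and the edge price $\alpha$. We give a short, self-contained proof of this theorem. Its hardest part, the bound for $\alpha\le n^{1-\varepsilon}$, reduces to one double counting argument and a linear recurrence. The same recurrence shows that, for fixed $\varepsilon>0$, the price of anarchy in this range is constant already for $k=2$.

## 1 Introduction

Large communication networks are built by participants who pay for their own links and rarely look far beyond their surroundings. The *Network Creation Game* of Fabrikant et al. [8] models their selfishness. Its $k$-local version, due to Cord-Landwehr & Lenzner [5], also models their limited reach: an agent can evaluate her true cost, but can only connect to agents at most $k$ hops away.

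The main theorem of [5] describes how the efficiency of stable networks improves as $k$ grows. In this paper we reprove all parts of it from the definitions, with a simpler argument for the central one.

**Our Counting Approach.** The standard way to bound the diameter of an equilibrium is to show that neighborhoods grow quickly [6]. We keep this plan and carry it out with two observations.

First, an agent may not be allowed to buy a long edge, but the agents along a shortest path to its other endpoint can each buy a short one. Adding their equilibrium conditions gives a condition for the long edge. Hence the argument need not stop at radius $k$.

Second, we sum this condition over *all* endpoints in a neighborhood, instead of selecting well-separated ones. The resulting inequality holds whether the neighborhood is small or contains most of the agents. Hence a single recurrence runs from radius $0$ to the end of the proof.

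**Model and Notation.** A network $G$ is a connected graph on a set $V$ of $n\ge2$ agents, in which each edge is owned by one of its endpoints. We write $d(u,v)$ for the hop distance, $D$ for the diameter and $N_r(u)=\{v: d(u,v)\le r\}$. Agent $u$ pays $\alpha>0$ for each edge she owns, plus $\sum_{t\in V}d(u,t)$. The social cost is the total cost of all agents, and $\mathrm{OPT}$ is its minimum over all networks.

In a *$k$-local greedy move*, agent $u$ deletes one of her edges, buys one edge to an agent in $N_k(u)$, or swaps one of her edges to such an agent. A *$k$-local move* combines any number of these operations. A network is in *$k$-NE* if no $k$-local move strictly lowers the cost of the moving agent, and in *$k$-GE* if no $k$-local greedy move does. Writing NE for the unrestricted Nash equilibria, we have $\mathrm{NE}\subseteq k\text{-NE}\subseteq k\text{-GE}$.

For given $n$ and $\alpha$, the *Price of Anarchy* (PoA) of a class of equilibria is its largest social cost divided by $\mathrm{OPT}$. We put $z_+=\max\{z,0\}$. Logarithms are binary, and all constants hidden in our own bounds are absolute.

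**Known Results.** For the non-local game, Fabrikant et al. [8] showed $\mathrm{PoA}=\mathcal O(\sqrt\alpha)$ for $\alpha\ge1$. Demaine et al. [6] used neighborhood growth to obtain $\mathcal O(3^{1/\varepsilon})$ for $\alpha<n^{1-\varepsilon}$. Some dependence on $\varepsilon$ is necessary: Alimi et al. [2, Corollary 1.3] recently proved that, for fixed $0<\varepsilon<1/2$ and $\alpha=n^{1-\varepsilon}$, the PoA has limit superior at least $\lceil1/\varepsilon\rceil-1$ as $n\to\infty$.

Bilò et al. [4] introduced locality into the game in a worst-case form. For the model considered here, Cord-Landwehr & Lenzner [5] adapt the method of [6]. They use three lemmas: one on $2$-neighborhoods, a growth dichotomy proved by greedy clustering, and one that passes from half of the agents to all of them. A further purchase argument handles the case where the radius reaches $k$ too early, and a local version of the bound of [6] handles large $k$.

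Two other arguments are close to ours. Lavrov, Loh & Messegué [9, Section 2] give a concise version of the growth step for distance-uniform graphs. Like [5, 6], it selects a maximal separated set and triples the radius. Àlvarez & Messegué [3, Section 2] sum purchase inequalities over all endpoints to show that distances in non-local equilibria are concentrated.

**Our Contribution.** In Section 2 we prove the main theorem of [5], for the larger class $k$-GE. The new part is Lemmas 1 and 2 and their iteration in Theorem 5, which replace all the steps of [5] listed above. The remaining parts use familiar arguments, which we credit where they occur and prove in full.

As a by-product, Theorem 6 gives a constant PoA for $\alpha\le n^{1-\varepsilon}$, fixed $\varepsilon>0$ and every $k\ge2$. In [5], this conclusion requires $k$ to be exponential in $1/\varepsilon$.

## 2 The Efficiency of $k$-Local Equilibria

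We begin with the usual reduction from social cost to diameter (cf. [1, 8] and [11, Lemma 19.4]). Its proof and those of Theorems 2(a) and 3 are in Appendix A.

**Theorem 1.** *For $k\ge1$, a $k$-GE network of diameter $D$ has social cost at most*
$$\frac{\alpha+3Dn}{\alpha+n}\cdot\mathrm{OPT}\le 3D\cdot\mathrm{OPT}.$$

Together with the diameter bounds below, this gives the main theorem.

**Theorem 2.** *The following bounds hold for both $k$-NE and $k$-GE.*

*(a) For $k=1$, we have $\mathrm{PoA}=\Theta\big(\frac{\alpha+n^2}{\alpha+n}\big)$. This is always $\mathcal O(n)$, and it is $\Theta(n)$ for $\alpha=\mathcal O(n)$.*

*(b) For $k\ge2$, we have $\mathrm{PoA}=\mathcal O(\alpha/k+k)$. If moreover $k\ge2\sqrt\alpha$, then $\mathrm{PoA}=\mathcal O(1+\sqrt\alpha)$.*

*(c) For $k\ge4$, $\varepsilon>0$ and $\alpha\le n^{1-\varepsilon}$, we have*
$$\mathrm{PoA}=\mathcal O\Big(n^{1-\varepsilon(\log(k-3)-1)}+\min\{k,\,2^{1/\varepsilon}\}\Big).$$

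*(d) For tree networks and $k\ge2$, we have $\mathrm{PoA}=\mathcal O(\log n)$.*

In [5], part (c) is stated for $k\ge6$, $\alpha\ge1$ and $\varepsilon\ge1/\log n$, with the additive term left implicit. The proof there ends with an additive $2k$, which is absorbed by means of the $\mathcal O(3^{1/\varepsilon})$ bound of [6]. Our term is at most of the order of either quantity, and it is constant when $k$ or $\varepsilon$ is fixed. By the result of [2] quoted above, it cannot be replaced by an absolute constant. Parts (a) and (b) likewise make the behavior for extreme values of $\alpha$ explicit.

### 2.1 The Price of Anarchy for Trees

For trees, swaps force subtree sizes to halve at each level. This argument is known from asymmetric swap equilibria [7, 10], and it only needs swaps at distance two.

**Theorem 3.** *For $k\ge2$, every tree in $k$-GE has diameter at most $2\log n+2$.*

With Theorem 1, this yields Theorem 2(d).

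### 2.2 The Price of Anarchy for General Networks

Throughout this subsection, $G$ is a $k$-GE network with $k\ge2$. As in [5, 8], a single purchase gives a first bound.

**Theorem 4.** *For every integer $1\le\ell\le k-1$, we have $D\le\ell+\alpha/\ell$.*

*Proof.* We may assume $D>\ell$. Let $v_0,\dots,v_D$ be a shortest path. By buying the edge to $v_{\ell+1}$, agent $v_0$ would get $\ell$ hops closer to each of $v_{\ell+1},\dots,v_D$. Thus $\ell(D-\ell)\le\alpha$. ∎

*Proof of Theorem 2(b).* Apply Theorems 1 and 4 with $\ell=k-1$. If $k\ge2\sqrt\alpha$, then $k-1\ge k/2\ge\sqrt\alpha$, so we may also take $\ell=\lceil\sqrt\alpha\,\rceil$. ∎

We now turn to part (c). The first lemma chains local purchases.

**Lemma 1.** *If $m\ge1$ is an integer and $d(u,x)\le km$, then*
$$\sum_{t\in V}\big(d(u,t)-d(x,t)-m\big)_+\le m\alpha .$$

*Proof.* Let $m=1$. If $d(u,x)\le1$, every term vanishes. Otherwise, the sum is exactly the distance cost that $u$ saves by buying the edge $ux$. This move is $k$-local, so the sum is at most $\alpha$.

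For general $m$, choose agents $u=u_0,u_1,\dots,u_m=x$, not necessarily distinct, with $d(u_{i-1},u_i)\le k$. Since $z\mapsto z_+$ is subadditive,
$$\big(d(u,t)-d(x,t)-m\big)_+\le\sum_{i=1}^m\big(d(u_{i-1},t)-d(u_i,t)-1\big)_+ .$$
Sum over $t$ and apply the case $m=1$. ∎

For integers $r\ge0$, put
$$b(r)=\min_{u\in V}|N_r(u)|\qquad\text{and}\qquad\varphi(r)=n/b(r),$$
so that $\varphi(0)=n$. On a shortest path of length $D$, more than $D/(2r+1)$ of the positions $0,\dots,D$ are multiples of $2r+1$. The agents at these positions have disjoint $r$-neighborhoods. Therefore
$$D<(2r+1)\,\varphi(r).\tag{1}$$
The second lemma shows that $\varphi$ decreases quickly.

**Lemma 2.** *Let $r\ge0$ and $m,g\ge1$ be integers such that $s:=2r+m+g\le km$. Then*
$$\varphi(s)\le1+\frac mg\cdot\frac\alpha n\cdot\varphi(r).$$

*Proof.* Fix $u$ with $|N_s(u)|=b(s)$. Given $t\notin N_s(u)$, let $y$ be the agent at distance $s-r$ from $u$ on a shortest path to $t$. Each of the at least $b(r)$ agents $x\in N_r(y)$ lies in $N_s(u)$ and satisfies
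$$d(x,t)\le r+d(u,t)-(s-r)=d(u,t)-m-g.$$
We bound the following double sum from below for each such $t$, and from above for each $x$ by Lemma 1:
$$\big(n-b(s)\big)\,b(r)\,g\;\le\sum_{x\in N_s(u)}\;\sum_{t\in V}\big(d(u,t)-d(x,t)-m\big)_+\;\le\; b(s)\,m\alpha .$$
Dividing by $b(s)\,b(r)\,g$ gives the claim. ∎

**Theorem 5.** *For $k\ge4$, $\alpha\le n$ and every integer $j\ge0$,*
$$D<6\Big(\frac{k}{k-3}\Big)^{j}\Big(2^{j+1}+n\Big(\frac\alpha n\Big)^{j}\Big).$$

*Proof.* Let $r_0=0$ and $r_{i+1}=2r_i+3m_i$, where $m_i=\lfloor 2r_i/(k-3)\rfloor+1$. Then $r_{i+1}\le km_i$, so Lemma 2 applies with $m=m_i$ and $g=2m_i$. It gives $\varphi(r_{i+1})\le1+\frac{\alpha}{2n}\varphi(r_i)$. Since $\frac\alpha{2n}\le\frac12$, it follows that
$$\varphi(r_j)\le2+n\Big(\frac{\alpha}{2n}\Big)^{j}.$$
With $\gamma=2k/(k-3)\ge2$, we have $r_{i+1}+3\le\gamma r_i+6\le\gamma(r_i+3)$. Thus $r_j+3\le3\gamma^j$, and so $2r_j+1<6\gamma^j$. Now apply (1). ∎

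*Proof of Theorem 2(c).* Use Theorem 5 with $j=\min\{\lfloor\log(k-3)\rfloor,\lceil1/\varepsilon\rceil\}$. Since $2^j\le k-3$, we have $\big(\frac k{k-3}\big)^j\le e^{3j/2^j}\le e^{3/2}$. Moreover,
$$2^{j+1}\le4\min\{k,2^{1/\varepsilon}\}\qquad\text{and}\qquad n\Big(\frac\alpha n\Big)^j\le n^{1-\varepsilon j}\le\max\big\{1,\;n^{1-\varepsilon(\log(k-3)-1)}\big\}.$$
Theorem 1 completes the proof. ∎

The next result is not needed for Theorem 2. It comes from a different choice of parameters in Lemma 2.

**Theorem 6.** *For $k\ge2$, $\varepsilon>0$ and $\alpha\le n^{1-\varepsilon}$, every $k$-GE network has diameter less than $2\cdot16^{\lceil1/\varepsilon\rceil}$. Hence $\mathrm{PoA}\le6\cdot16^{\lceil1/\varepsilon\rceil}$.*

*Proof.* Take $m=4r+2$ and $g=2r+1$ in Lemma 2. Then $s=8r+3\le2m\le km$, and we obtain $\varphi(8r+3)\le1+\frac{2\alpha}n\varphi(r)$.

Let $r_0=0$, $r_{i+1}=8r_i+3$ and $j=\lceil1/\varepsilon\rceil$. Then $2r_j+1\le8^j$ and
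$$\varphi(r_j)\le\sum_{i=0}^{j-1}2^i+2^jn^{1-\varepsilon j}<2^{j+1}.$$
Apply (1) and Theorem 1. ∎

## 3 Conclusion and Open Problems

Once local purchases are chained, one counting inequality controls neighborhood growth at every radius. For $\alpha\le n^{1-\varepsilon}$, agents who act only within distance two therefore achieve a PoA of $2^{\mathcal O(1/\varepsilon)}$, the same type of guarantee as is known for unrestricted agents.

For $k=2$, a constant bound cannot extend to $\alpha=n$, where the binary trees of [5] give a PoA of $\Omega(\log n)$. Our argument leaves open the correct dependence on $\varepsilon$, which lies between the linear lower bound of [2] and the exponential bound of Theorem 6. Lemmas 1 and 2 use only purchases, so swaps and deletions might help to narrow this gap.

## A Deferred Proofs from Section 2

*Proof of Theorem 1.* Fix a breadth-first search tree $T$ of $G$. It has diameter at most $2D$.

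For an edge $e\notin T$ owned by $u$, let $V_e$ be the set of agents whose distance from $u$ increases when $e$ is deleted. Since $T$ remains, each increase is at most $2D$. The deletion is not improving, so $\alpha\le2D|V_e|$.

All shortest paths from $u$ to an agent in $V_e$ start with $e$. Thus, for fixed $u$, the sets $V_e$ are disjoint subsets of $V\setminus\{u\}$, and $u$ pays at most $2D(n-1)$ for edges outside $T$. Her distance cost is at most $D(n-1)$. Summing over all agents and adding the price of $T$ bounds the social cost by $(n-1)(\alpha+3Dn)$.

Every network has at least $n-1$ edges and total distance cost at least $n(n-1)$. Hence $\mathrm{OPT}\ge(n-1)(\alpha+n)$. ∎

*Proof of Theorem 2(a).* The upper bound follows from Theorem 1 and $D<n$.

For the lower bound we use a path, as in [5]. It is in $1$-NE, because a $1$-local move cannot join non-adjacent agents and losing an edge disconnects the network. Its social cost is $(n-1)\big(\alpha+n(n+1)/3\big)$, while a star costs $(n-1)(\alpha+2n-2)$. The ratio is at least $\frac{\alpha+n^2}{6(\alpha+n)}$. ∎

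*Proof of Theorem 3.* Root the tree at a centroid $v_0$, so that the subtree of every other agent has at most $n/2$ vertices. Let $v_0,\dots,v_h$ be a longest path from the root, and let $n_i$ be the size of the subtree of $v_i$. It suffices to show $h\le\log n+1$, so assume $h\ge2$.

For $2\le i\le h$, agent $v_i$ cannot own the edge $v_{i-1}v_i$. Otherwise she could swap it to $v_{i-2}$. This would bring $n-n_{i-1}\ge n/2$ agents one hop closer and move only $n_{i-1}-n_i<n/2$ agents one hop away.

Hence, for $2\le i<h$, agent $v_{i-1}$ owns $v_{i-1}v_i$ and can swap it to $v_{i+1}$. This brings $n_{i+1}$ agents one hop closer and moves $n_i-n_{i+1}$ agents one hop away. The swap is not improving, so $n_{i+1}\le n_i/2$.

It follows that $1\le n_h\le n_2/2^{h-2}\le n/2^{h-1}$, which gives $h\le\log n+1$. ∎
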